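# Exact Optimality of Random Allocation for DP-SGD at Every Noise Level

Claude

*Autonomous unpublished manuscript*

## Abstract

Random batch selection is a main source of privacy in differentially private stochastic gradient descent (DP-SGD). Most analyses evaluate one sampler or compare two. Dong and Özgür asked which sampler is best when each record is used $k$ times on average in $T$ steps. They argued that *random allocation*, which uses each record in $k$ uniformly random steps, is best in the limits of zero and infinite noise. We study the question at a fixed noise multiplier $\sigma$.

We reduce the comparison with all samplers to the shape of one sequence, the *power curve*, and prove that this curve is strictly convex in its tail. It follows that random allocation is exactly optimal among all data-independent samplers whenever $k\le T/2$ and $\delta\le c(\sigma)\delta_{\mathrm c}$, where
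$$\delta_{\mathrm c}=\Big(\sqrt{(\mathrm e^{1/\sigma^2}-1)\,T\log T}+\tfrac Tk\log T\Big)^{-1}.$$
As $k/T\to0$, this threshold is sharp, including its constant: random allocation is optimal below $(1-o(1))\delta_{\mathrm c}$ and is not optimal above $(1+o(1))\delta_{\mathrm c}$. For $n$ records, $\delta=1/n$ and $T\log T=o(n^2)$, the transition occurs at expected batch size $\log T$.

## 1 Introduction

DP-SGD [1] trains a model on private data by adding Gaussian noise to sums of clipped gradients. The noise costs accuracy. Drawing batches at random reduces the noise required, because an observer does not know in which steps a record was used. Poisson subsampling has long been the default. Random allocation [4, 6, 10], also called balanced iteration subsampling or, for $k=1$, balls-and-bins sampling, often needs less noise [7, 11].

A designer therefore needs to know whether some other sampler would do better at the same computational cost. Existing results have two limitations in this respect.

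First, an accountant evaluates a given sampler. It does not rule out the other distributions on the $2^T$ participation patterns.

Second, the arguments for optimality concern limits. Dong and Özgür [7] posed the optimal-sampler problem and expanded the privacy loss as $\sigma\to0$ and $\sigma\to\infty$. In both limits the leading terms favor random allocation. At finite $\sigma$, their evidence is a numerical comparison with Poisson subsampling.

**The optimal-sampler problem.** Given $T,k,\sigma$ and $\varepsilon$, the task is to minimize $\delta$ over samplers that use each record $k$ times on average. The answer must depend on $\delta$. A sampler that uses a record in every step with probability $k/T$, and otherwise never, is $(0,k/T)$-DP for any noise. It beats random allocation whenever the latter has $\delta>k/T$.

**Our goal and approach.** We aim to determine when random allocation is exactly optimal at a finite noise level. Take the optimal test against random allocation, and let $\psi(j)$ be its rejection probability when the record is used $j$ times. Optimality amounts to $\psi$ having a supporting line at $k$.

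Our main technical result is that $\psi$ is strictly convex wherever it is smaller than a constant depending only on $\sigma$. The proof integrates by parts along a vector field adapted to the privacy loss. A single argument covers both the Gaussian regime and the regime in which one large observation dominates. What remains is whether the supporting line stays below $\psi$ up to $j=T$, and this determines $\delta_{\mathrm c}$.

### Related Work and Our Contributions

The closest work is [7], which considers samplers that treat records independently and identically. McKenna and Ganesh [12] regard it as evidence of near-optimality and extend random allocation to correlated noise. Feldman and Shenfeld [10, 11] bound random allocation through Poisson subsampling and give numerical accountants. Che and Xu [2] study on which part of the privacy profile it is at least as private as Poisson subsampling. Ertan and van Dijk [9] prove lower bounds for shuffling and Poisson subsampling. To our knowledge, no earlier result establishes optimality among all samplers at a finite $\sigma$.

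We use several known tools. The reduction to a Gaussian mixture is from [3, 4, 10]. Our vector field modifies the Stein kernel used in the density formula of Nourdin and Viens [14]. We use Ehrhard's inequality [8] in the manner of Paouris and Valettas [15]. For the sharp threshold, we evaluate a hockey-stick divergence through moderate deviations of a sum of i.i.d. likelihood ratios, as Takagi and Liew [17] do for shuffled local randomizers.

**Our contributions.**

- We prove that the power curve is strictly convex in its tail, uniformly over $T$ and $k\le T/2$ (Lemma 3.2).
- We prove that, for every $\sigma$, random allocation is exactly optimal when $\delta\le c(\sigma)\delta_{\mathrm c}$. The competing samplers may correlate different records (Theorem 3.4).
- We show that $\delta_{\mathrm c}$ is the sharp threshold as $k/T\to0$ (Theorem 3.5).

## 2 Preliminaries

**Notations.** We write $\varphi$, $\Phi$ and $\bar\Phi=1-\Phi$ for the standard normal density, distribution function and tail, and $Z\sim\mathcal N(0,I_T)$. The $m$-th elementary symmetric polynomial is $e_m$. Throughout, $1\le k<T$ are integers and
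$$\theta=1/\sigma,\qquad q=k/T,\qquad \chi^2=\mathrm e^{\theta^2}-1,\qquad s=\theta q\sqrt T .$$
Positive constants $c,C$ depend only on $\sigma$ and may change between occurrences. Constants $C_M$ may also depend on $M$.

### 2.1 Differential Privacy (DP)

**Definition 2.1 (Hockey-stick divergence).** For $\varepsilon\ge0$, let $H_\varepsilon(P\|Q)=\sup_A\{P(A)-\mathrm e^\varepsilon Q(A)\}$.

**Definition 2.2 (Sampler and privacy profile).** A *sampler* $\mathcal S$ with *budget* $k$ draws batches $S_1,\dots,S_T\subseteq[n]$, independently of the data and the noise, with $\mathbb E\sum_t|S_t|=nk$. At step $t$, DP-SGD releases the sum of the gradients in $S_t$ plus $\mathcal N(0,\sigma^2I)$. Gradients have norm at most $1$ and may depend on earlier releases.

Two datasets are neighbors if one arises from the other by replacing a record with one whose gradient is always zero. The *privacy profile* $\delta_{\mathcal S}(\varepsilon)$ is the supremum of $H_\varepsilon$ between the two laws of the released sequence, over all gradient functions and all neighbors in either order.

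### 2.2 Samplers and Gaussian Mixtures

The *participation vector* $x\in\{0,1\}^T$ of a record indicates the steps that use it. Write $|x|$ for its number of ones. For a law $\mu$ of $x$, set
$$P_\mu=\sum_x\mu(x)\,\mathcal N(\theta x,I_T),\qquad Q=\mathcal N(0,I_T).$$

**Lemma 2.3.** If some record has participation law $\mu$, then $\delta_{\mathcal S}(\varepsilon)\ge H_\varepsilon(P_\mu\|Q)$. Equality holds if the participation vectors are i.i.d. with law $\mu$.

The reduction to $(P_\mu,Q)$ is known [3]. Appendix A.1 recalls it and checks that one direction of the divergence suffices. We claim no novelty for this lemma.

**Definition 2.4 (Random allocation and optimality).** *Random allocation* (RA) draws the participation vectors independently and uniformly from $\{x:|x|=k\}$. It is *optimal at* $\varepsilon$ if $\delta_{\mathcal S}(\varepsilon)\ge\delta_{\mathrm{RA}}(\varepsilon)$ for every sampler with budget $k$. It is *strictly optimal* if, in addition, equality forces every record's participation vector to be uniform on $\{x:|x|=k\}$.

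## 3 Analysis of Samplers via the Power Curve

We first turn optimality into a condition on one sequence. We then study the shape of that sequence, state the main results, and interpret the threshold.

### 3.1 Review of the Likelihood Ratio

For $y\in\mathbb R^T$, put $W_i=\exp(\theta y_i-\theta^2/2)$. The likelihood ratio of RA and its privacy loss are
$$L(y)=e_k(W)\Big/\binom Tk,\qquad F(y)=\log L(y).$$
The function $F$ is symmetric, convex and increasing in each coordinate. The optimal test rejects on $A=\{F>\varepsilon\}$.

Let $\mathbf 1_{[j]}$ have ones in its first $j$ coordinates and zeros elsewhere. Define
$$p_t(v)=\Pr[F(v+Z)>t],\qquad \psi(j)=p_\varepsilon(\theta\mathbf 1_{[j]}),\qquad d_j=\psi(j+1)-\psi(j)>0 .$$
We call $\psi$ the *power curve*. By symmetry, $P_\mu(A)=\mathbb E_\mu\psi(|x|)$ for every $\mu$, and $\delta_{\mathrm{RA}}(\varepsilon)=\psi(k)-\mathrm e^\varepsilon\psi(0)$.

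**Lemma 3.1 (Supporting line).**

(a) If some $d>0$ satisfies $\psi(j)>\psi(k)+d(j-k)$ for all $j\ne k$, then RA is strictly optimal.

(b) If some random $J\in\{0,\dots,T\}$ with mean $k$ has $\mathbb E\psi(J)<\psi(k)$, then RA is not optimal.

The proof is in Appendix A.2.

### 3.2 Analysis of the Power Curve

Second differences of $\psi$ are integrals of mixed derivatives of $p_\varepsilon$. The next lemma gives their sign.

**Lemma 3.2 (Tail supermodularity).** For every $\sigma>0$ there is $c_0\in(0,1/2)$ with the following property. Let $v\in[0,\theta]^T$ and $i\ne j$. Then $\partial_i\partial_jp_t(v)>0$ in each of these cases:

1. $t>\theta^2(2k+3)$.
2. $k\le T/2$ and $p_t(v)<c_0$.

The proof is in Appendix A.3. To see the difficulty, note that $L$ is multi-affine in $W$ with positive coefficients. Hence $h(L)$ has nonnegative mixed derivatives for every smooth convex increasing $h$. The indicator of $A$ is not convex in $L$, so this argument fails. We show instead that a weighted density of $F$ decreases fast enough at $t$ to outweigh the negative terms.

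**Corollary 3.3.** Let $k\le T/2$ and $\psi(k+1)<c_0$. Then $d_{k-1}<d_k$. For every $d\in(d_{k-1},d_k)$, the inequality in Lemma 3.1(a) holds at all $j\ne k$ with $\psi(j)<c_0$.

*Proof.* By symmetry, $d_j-d_{j-1}$ is the integral of $\partial_j\partial_{j+1}p_\varepsilon(v)$ over $(v_j,v_{j+1})\in[0,\theta]^2$, with earlier coordinates equal to $\theta$ and later ones equal to $0$. On this square, $p_\varepsilon\le\psi(j+1)$. Thus $\psi$ is strictly convex on the initial interval where it is below $c_0$. ∎

### 3.3 Main Result

Define the *critical level*
$$\delta_{\mathrm c}=\frac1{\chi\sqrt{T\log T}+(T/k)\log T}.$$

**Theorem 3.4 (Exact optimality).** For every $\sigma>0$ there is $c_1\in(0,1)$ such that, for all $k\le T/2$ and $\varepsilon\ge0$,
$$\delta_{\mathrm{RA}}(\varepsilon)\le c_1\delta_{\mathrm c}\quad\Longrightarrow\quad\text{RA is strictly optimal at }\varepsilon .$$
Moreover, for every $k<T$, RA is strictly optimal at all $\varepsilon>(2k+3)/\sigma^2$.

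The proof is in Appendix A.4. The theorem is non-asymptotic and has no slack in $\varepsilon$, $\delta$ or $\sigma$. For small sampling rates, $c_1$ can be replaced by any constant below one, and by no constant above one.

**Theorem 3.5 (Sharp threshold).** Fix $\sigma>0$. Consider any sequence of parameters $(T,k,\varepsilon)$ with $k/T\to0$, and write $\delta=\delta_{\mathrm{RA}}(\varepsilon)$.

1. If $\limsup\delta/\delta_{\mathrm c}<1$, then RA is eventually strictly optimal.
2. If $\liminf\delta/\delta_{\mathrm c}>1$, then RA is eventually not optimal. It is beaten by a sampler with i.i.d. participation vectors.

The proof is in Appendix A.5.

### 3.4 The Critical Level

**Interpretation.** Convexity rules out local changes to the participation count. The remaining competitor occasionally uses a record in all $T$ steps. This costs at most one unit of power and frees about $T$ participations, each worth about $d_k$. The transition is therefore at $Td_k\approx1$.

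Informally, $F$ is nearly Gaussian with variance $V=\chi^2kq$, and each participation raises its mean by $\chi^2q$. If $\psi(k)=\bar\Phi(z)$, then
$$Td_k\approx\chi\sqrt T\,z\,\psi(k),\qquad \psi(k)\approx\delta\,(1+z/\sqrt V).$$
Setting $Td_k=1$ gives $z^2\approx\log T$ and $\delta\approx\delta_{\mathrm c}$. Appendix A.5 proves these relations.

**Example.** Calibrate RA to $\delta=1/n$, and let $B=qn$ be the expected batch size. Then
$$\frac{\delta}{\delta_{\mathrm c}}=\frac{\log T}{B}+\frac{\chi\sqrt{T\log T}}{n}.$$
Suppose that $B=o(n)$ and $T\log T=o(n^2)$, and fix $\eta>0$. RA is eventually optimal if $B\ge(1+\eta)\log T$, and eventually not optimal if $B\le(1-\eta)\log T$.

**Remark 3.6 (The constant must depend on $\sigma$).** Fix $T\ge2$, $k=1$ and $\delta\in(0,1)$. Let $\sigma\to0$, with $\varepsilon$ chosen so that $\delta_{\mathrm{RA}}(\varepsilon)=\delta$. With $j\ge1$ participations, $(F-\theta^2/2)/\theta$ converges in law to the maximum of $j$ independent standard normals. Hence
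$$\psi(0)\to0,\qquad\psi(1)\to\delta,\qquad\psi(2)\to2\delta-\delta^2 .$$
Lemma 3.1(b), with $J$ uniform on $\{0,2\}$, shows that RA is eventually not optimal. Thus the leading-order optimality in [7] does not extend to exact optimality as $\sigma\to0$.

## 4 Limitation and Conclusion

The constant $c_1$ from our proof is very small, and Theorem 3.5 is asymptotic. At a particular finite configuration, optimality may still have to be checked through Lemma 3.1. We assume an integer budget and independent Gaussian noise. We do not identify the best sampler above the threshold.

Within this setting, random allocation is exactly optimal at every noise level once $\delta$ is small enough, and the boundary is $\delta_{\mathrm c}$ for small sampling rates. Below that boundary, no data-independent choice of batches with the same budget improves the privacy guarantee.

## A Missing Proofs

Besides standard inequalities, we use three published results.

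- **(E) Ehrhard [8]; see [15].** If $f:\mathbb R^T\to\mathbb R$ is convex, then $f(Z)$ has the law of $g(G)$, where $G\sim\mathcal N(0,1)$ and $g$ is convex and nondecreasing.
- **(D) Darroch [5].** Every mode of a sum of independent Bernoulli variables is within distance $1$ of its mean.
- **(M) Moderate deviations [13].** Let $X_i$ be i.i.d. with mean $0$, variance $1$ and all moments finite. If $x\to\infty$ and $x=O(\sqrt{\log m})$, then $\Pr[\sum_{i\le m}X_i>x\sqrt m]\sim\bar\Phi(x)$.

### A.1 The proof of Lemma 2.3

**Step 1: Reduction.** Give the chosen record a fixed unit gradient and all other records gradient zero. Projecting the releases on that gradient and dividing by $\sigma$ gives $(P_\mu,Q)$. This proves the lower bound.

For i.i.d. participation, condition on the other records' vectors. The release at step $t$ is $m_t+x_tg_t+\mathcal N(0,\sigma^2I)$, where $m_t$ and $g_t$ depend on earlier releases and $|g_t|\le1$. From $y_t=\theta x_t+Z_t$ and fresh standard Gaussian noise $\xi_t$, it can be generated as
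$$m_t+\sigma\big(g_ty_t+(I-g_tg_t^\top)^{1/2}\xi_t\big).$$
The two output laws are thus a common post-processing of $(P_\mu,Q)$. It remains to show that $H_\varepsilon(Q\|P_\mu)\le H_\varepsilon(P_\mu\|Q)$.

**Step 2: The two directions.** The function $\log(dP_\mu/dQ)$ is convex. By (E), we may replace the pair by $Q=\mathcal N(0,1)$ and the law $P$ with density $\mathrm e^g\varphi$, where $g$ is convex and nondecreasing. It suffices to consider tests $(-\infty,x]$ in $H_\varepsilon(Q\|P)$. Define $m$ by $P((x,\infty))=\bar\Phi(x-m)$. The value of the test is $\Phi(x)-\mathrm e^\varepsilon\Phi(x-m)$.

If $x\ge m/2$, the test $(x,\infty)$ in the other direction exceeds this value by $(\mathrm e^\varepsilon-1)(\Phi(x)+\Phi(x-m)-1)\ge0$.

If $x<m/2$, let $D(u)=P((u,\infty))-\bar\Phi(u-m)$. It vanishes at $x$ and at $\pm\infty$. Its derivative has the sign of the concave function $mu-m^2/2-g(u)$.

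Suppose that $D(u)<0$ for some $u>x$. The concave function is then negative at a point beyond $x$ and positive at a later point. It is therefore negative on $(-\infty,x]$, which contradicts $D(x)=0$.

Hence $D(m-x)\ge0$. The test $(m-x,\infty)$ in the other direction then has value at least $\Phi(x)-\mathrm e^\varepsilon\Phi(x-m)$. ∎

### A.2 The proof of Lemma 3.1

(a) If $\mathbb E_\mu|x|\ge k$, then
$$H_\varepsilon(P_\mu\|Q)\ge\mathbb E_\mu\psi(|x|)-\mathrm e^\varepsilon\psi(0)\ge\delta_{\mathrm{RA}}(\varepsilon).$$
Every sampler with budget $k$ has such a record, so RA is optimal by Lemma 2.3.

Equality in the display forces $|x|=k$ almost surely and makes $A$ an optimal test for $(P_\mu,Q)$. By continuity, $L_\mu=dP_\mu/dQ$ then equals $L$ on $\{F=\varepsilon\}$. Both are homogeneous polynomials of degree $k$ in $W$, so they agree everywhere, and $\mu$ is uniform.

Thus, in a sampler that ties with RA, no record has mean participation above $k$. All records then have mean $k$, and all have the uniform law.

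(b) Let $\nu$ draw $J$ and then a uniform vector with $|x|=J$. Mix the uniform law on $\{|x|=k\}$ with $\nu$, giving $\nu$ weight $\eta$. The resulting i.i.d. sampler has budget $k$ and privacy profile $\mathbb E_Q(L+\eta(L_\nu-L)-\mathrm e^\varepsilon)_+$. Since $Q(F=\varepsilon)=0$, its right derivative at $\eta=0$ is $\mathbb E\psi(J)-\psi(k)<0$. ∎

### A.3 The proof of Lemma 3.2

Fix $v\in[0,\theta]^T$, and regard all quantities as functions of $z$ through $y=v+z$. Expectations refer to $z=Z$.

Draw a $k$-subset $S$ with probability proportional to $\prod_{i\in S}W_i$. Put
$$\pi_i=\Pr[i\in S],\qquad K_{ij}=\operatorname{Cov}(\mathbf 1_{i\in S},\mathbf 1_{j\in S}),\qquad \kappa=-\frac{K_{12}}{\pi_1\pi_2}.$$
Then $\partial_iF=\theta\pi_i$, $\partial_j\pi_i=\theta K_{ij}$, $\sum_i\pi_i=k$ and $\sum_jK_{ij}=0$.

With $w=(W_3,\dots,W_T)$, direct expansion gives
$$\kappa=\frac{e_{k-1}(w)^2-e_k(w)e_{k-2}(w)}{\big(e_{k-1}(w)+W_1e_{k-2}(w)\big)\big(e_{k-1}(w)+W_2e_{k-2}(w)\big)},\tag{1}$$
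where $e_{-1}=0$. Newton's inequalities give $0\le\kappa\le1$. In particular, $K_{ij}\le0$ for $i\neq j$.

Let $r_m=e_m/e_{m-1}$, which is nonincreasing in $m$. Since $e_1e_{k-1}\ge ke_k$,
$$\pi_i=\frac{W_i}{W_i+r_k(W_{-i})}\ \ge\ \frac{W_i}{W_i+\frac1k\sum_lW_l}\ \ge\ cq\,\mathrm e^{-2\theta|z|}.\tag{2}$$
Jensen's inequality gives $\mathbb E\pi_i\ge cq$ and $\mathbb EF\le\log\mathbb EL\le\theta^2k$.

**Lemma A.1.** Let $k\le T/2$ and $|z|^2\le MT$. Then $\pi_i\le C_Mq\,\mathrm e^{\theta z_i^+}$. If also $F\le5\theta^2k$, then $\kappa\le C_M/k$.

*Proof.* Both claims are trivial for $T<16$, so let $T\ge16$. At most $T/8$ coordinates have $z_i^2>8M$. Hence any vector $w$ obtained from $W$ by deleting one or two coordinates has at least $3T/4$ entries in $[1/U,U]$, where $U=U(M,\sigma)$.

Let $b_i(r)=w_i/(w_i+r)$. At $r=r_m(w)$, the sum of independent Bernoulli variables with means $b_i(r)$ has modes $m-1$ and $m$. By (D),
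$$m-1\le\sum_ib_i(r_m(w))\le m.\tag{3}$$
For $m\le k$, this gives $\frac{3T/4}{1+Ur_m}\le k$, and so $r_m(w)\ge1/(4qU)$. The identity in (2) now proves the first claim.

For the second claim we may assume $k\ge2$. Take $w=(W_3,\dots,W_T)$, $r=r_k(w)$ and $r'=r_{k-1}(w)$. By (1), $\kappa\le1-r/r'$. By (3),
$$\Big(1-\frac r{r'}\Big)\sum_ib_i(r)\big(1-b_i(r')\big)=\sum_i\big(b_i(r)-b_i(r')\big)\le2 .$$
Moreover,
$$r^k\le e_k(w)\le\binom Tk\mathrm e^F\le(\mathrm e^{1+5\theta^2}/q)^k,$$
so $r\le C/q$. We also have $r'\ge1/(2U)$. Each entry in $[1/U,U]$ therefore contributes at least $q/C_M$ to the sum on the left. That sum is at least $k/C_M$, which proves the claim. ∎

Since $\Pr[|Z|^2>4T]\le\mathrm e^{-T/2}$, Lemma A.1 and the Gaussian Poincaré inequality give, for $k\le T/2$,
$$\operatorname{Var}F\le\theta^2\sum_i\mathbb E\pi_i^2\le Cs^2.\tag{4}$$

We now prove Lemma 3.2. By symmetry, take $(i,j)=(1,2)$. Let $\Delta=t-\mathbb EF$.

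**Step 1: Integration on a level set.** Let $u=(1,\dots,1)/\sqrt T$, and write $z=\zeta+\tau u$ with $\zeta\perp u$. By homogeneity,
$$F=R(\zeta)+s\tau,\tag{5}$$
where $\tau$ is standard normal and independent of $\zeta$. For a function $g$ of at most exponential growth, define
$$I_t[g]=\frac1s\,\mathbb E\big[g(\zeta+\tau_tu)\,\varphi(\tau_t)\big],\qquad\tau_t=\frac{t-R(\zeta)}s .$$
This positive functional depends only on the values of $g$ on $\{F=t\}$. It satisfies $\mathbb E[g\,h(F)]=\int I_t[g]h(t)\,dt$.

Differentiating $\mathbb Eh(F)$ in $v_1$ and $v_2$, for smooth test functions $h$, gives
$$\partial_1\partial_2p_t(v)=\theta^2\big(-\partial_tI_t[\pi_1\pi_2]-I_t[\kappa\pi_1\pi_2]\big).\tag{6}$$

Let $a(z)$ be a vector field with positive coordinates, and put
$$\Gamma=\langle a,\nabla F\rangle,\qquad N=\langle z,a\rangle-\operatorname{div}a .$$
Gaussian integration by parts in $\mathbb E\langle(g/\Gamma)a,\nabla h(F)\rangle=\mathbb E[g\,h'(F)]$ yields
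$$-\partial_tI_t[g]=I_t\big[gN/\Gamma-\langle a,\nabla(g/\Gamma)\rangle\big].\tag{7}$$
For the fields below, (2) shows that $1/\Gamma$ has at most exponential growth. The same holds for all derivatives involved, which justifies these operations.

**Step 2: The vector field.** Let $Z'$ be an independent standard Gaussian vector. For $\omega\ge0$, define
$$\bar\pi_i(z)=\int_0^1\mathbb E\,\pi_i\big(\rho z+\sqrt{1-\rho^2}Z'\big)\,d\rho,\qquad a_i(z)=\theta\bar\pi_i(z)+\omega\,\mathrm e^{2\theta z_i}.$$
The $\rho$-derivative of $\mathbb EF(\rho z+\sqrt{1-\rho^2}Z')$ is $\langle z,\mathbb E\nabla F\rangle-\rho\,\mathbb E\operatorname{tr}\nabla^2F$. Integrating over $\rho$ shows that, on $\{F=t\}$,
$$N=\Delta+\omega\sum_i(z_i-2\theta)\,\mathrm e^{2\theta z_i}.\tag{8}$$

Put $a_*=\max_ia_i$. We have three pointwise bounds:
$$\Gamma\le\theta ka_*,\qquad\langle a,\nabla\log(\pi_1\pi_2)\rangle\le2\theta a_*,\qquad\langle a,\nabla\Gamma\rangle\ge-\theta a_*\Gamma .$$
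The first uses $\sum_i\pi_i=k$. The second uses $K_{ij}\le0$ for $i\ne j$ and $K_{ii}\le\pi_i$. For the third, write
$$\langle a,\nabla\Gamma\rangle=a^\top(\nabla^2F)a+\sum_{i,j}(\partial_iF)(\partial_ja_i)a_j .$$
The Hessian is positive semidefinite, and $\partial_ia_i\ge0$. Since $\sum_{j\ne i}|K_{ij}|=K_{ii}\le\pi_i$, we also have $\sum_{j\ne i}|\partial_ja_i|\le\theta^2\bar\pi_i\le\theta a_i$. This proves the third bound.

Combining these bounds with (6) and (7),
$$\partial_1\partial_2p_t(v)\ge\theta^2I_t\Big[\frac{\pi_1\pi_2}{\Gamma}\,\Xi\Big],\qquad\Xi:=N-\theta(3+\kappa k)a_* .\tag{9}$$

If $\Delta>\theta^2(k+3)$, take $\omega=0$. Then $a_*\le\theta$ and $N=\Delta$, so $\Xi>0$. Since $\mathbb EF\le\theta^2k$, this proves case 1.

For case 2, we next treat the range
$$b_0s\le\Delta\le\theta^2(k+3),\tag{10}$$
where $b_0\ge1$ will depend only on $\sigma$. In this range $t\le5\theta^2k$. We take $\omega=q^2/\Delta$.

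**Step 3: Positivity on a large ball.** Suppose that $F=t$ and $|z|^2\le MT$. Put $z_*=\max_iz_i^+$ and $\xi=q\,\mathrm e^{\theta z_*}$.

When $|Z'|^2\le4T$, the point $\rho z+\sqrt{1-\rho^2}Z'$ has squared norm at most $(M+4)T$. The complementary event has probability at most $\mathrm e^{-T/2}\le2q$. Lemma A.1 thus gives $\bar\pi_i\le C_M\xi$ and $\kappa k\le C_M$. Consequently, for a constant $C_M'$,
$$\theta(3+\kappa k)a_*\le C_M\Big(\xi+\frac{\xi^2}\Delta\Big)\le\frac\Delta4+C_M'\frac{\xi^2}\Delta .$$
The function $(x-2\theta)\mathrm e^{2\theta x}$ is bounded below, so (8) gives
$$N\ge\Delta-\frac{CTq^2}\Delta+(z_*-2\theta)_+\frac{\xi^2}\Delta .$$
If $z_*\ge2\theta+C_M'$, the last term absorbs $C_M'\xi^2/\Delta$. Otherwise, $\xi^2\le C_Mq^2$. In both cases, using $Tq^2=s^2/\theta^2$,
$$\Xi\ge\tfrac34\Delta-C_M\Delta/b_0^2\ge\Delta/2,\tag{11}$$
provided that $b_0$ is large enough in terms of $M$ and $\sigma$.

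**Step 4: The rest of the level set.** The constants in this step do not depend on $M$ or $b_0$. By (10), $cT^{-3}\le\omega\le C$. Hence
$$a_*\le C\mathrm e^{2\theta|z|},\qquad cT^{-3}\mathrm e^{-2\theta|z|}\le\Gamma\le CT\mathrm e^{2\theta|z|},\qquad N\ge-CT.$$
The integrand in (9) is therefore at least $-CT^4\mathrm e^{4\theta|z|}$ on the whole level set. By (2) and (11), it is at least $cT^{-4}\mathrm e^{-6\theta|z|}$ where $|z|^2\le MT$.

From the definition of $I_t$, we have $I_t[\mathrm e^{|z|^2/4}]\le2^{T/2}/s$. Also $4\theta|z|\le|z|^2/8+C$. Thus the region $|z|^2>MT$ contributes at least $-\mathrm e^{C_1T-MT/8}/s$ to the integral in (9), where $C_1=C_1(\sigma)$.

By (4), with probability at least $1/2$ we have both $|\zeta|^2\le4T$ and $|R-\mathbb EF|\le Cs$. On this event, (10) gives $|\tau_t|\le C\sqrt T$. So $|\zeta+\tau_tu|^2\le M_0T$ for some $M_0=M_0(\sigma)$. If $M\ge M_0$, the ball therefore contributes at least $\mathrm e^{-C_2T}/s$, where $C_2=C_2(\sigma)$.

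Choose $M>\max\{M_0,8(C_1+C_2)\}$, and then choose $b_0$ as in Step 3. The right side of (9) is positive.

**Step 5: Conclusion.** We have proved positivity whenever $\Delta\ge b_0s$. If $\Delta<b_0s$, then (4) and (5) give
$$p_t(v)\ge\Pr[R\ge\mathbb EF-Cs]\,\bar\Phi(b_0+C)\ge\tfrac12\bar\Phi(b_0+C)=:c_0 .$$
This proves case 2. ∎

### A.4 The proof of Theorem 3.4

If $\varepsilon>\theta^2(2k+3)$, case 1 of Lemma 3.2 makes $\psi$ strictly convex on $\{0,\dots,T\}$, and Lemma 3.1(a) applies.

For the main claim, it suffices to show that
$$\psi(k)+Td_k<c_0.\tag{12}$$
Indeed, the line in Corollary 3.3 then stays below $c_0$, so it also lies below $\psi$ wherever $\psi\ge c_0$.

Write $\delta=\delta_{\mathrm{RA}}(\varepsilon)$ and $\ell=\log(\mathrm e/\delta)$. Let $\mathbb E_j$ denote expectation under $\mathcal N(\theta\mathbf 1_{[j]},I_T)$.

**Step 1: The power at $k$.** Put $x=\Phi^{-1}(\psi(k))$. Since $\psi(k)\ge\delta$, we have $x\ge-\sqrt{2\ell}$. By (5), raising the threshold by $h$ is equivalent to a Gaussian shift of length $h/s$. The Neyman–Pearson lemma gives
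$$\delta=\mathbb E_k(1-\mathrm e^{\varepsilon-F})_+\ge(1-\mathrm e^{-h})\,\Phi(x-h/s).$$
Take $h=s/\sqrt\ell$. Then $\Phi(x-h/s)\ge c\,\Phi(x)$, and hence
$$\psi(k)\le C\delta\big(1+\sqrt\ell/s\big).\tag{13}$$

**Step 2: The slope.** By a change of measure,
$$d_j=\mathbb E_j[(W_i-1)\mathbf 1_A]\qquad\text{for every }i>j.\tag{14}$$

Suppose first that $\ell\le\sqrt T$. For $i>k$, let $Y_i$ be $\min\{W_i,T^{1/4}\}$ minus its mean, and put $\lambda=\sqrt{\ell/T}$. Since $\lambda Y_i\le1$, we have $\mathbb E\mathrm e^{\lambda Y_i}\le\exp(\lambda^2\mathrm e^{\theta^2})$. Jensen's inequality yields
$$\mathbb E_k\Big[\sum_{i>k}Y_i\,\Big|\,A\Big]\le\frac{\log(1/\psi(k))+T\lambda^2\mathrm e^{\theta^2}}\lambda\le C\sqrt{T\ell}.$$
Also, $W_i-1\le Y_i+(W_i-T^{1/4})_+$, and the last term has mean at most $\mathbb EW_i^9/T^2$. Averaging (14) over the at least $T/2$ indices $i>k$ and using (13),
$$Td_k\le C\psi(k)\sqrt{T\ell}+C/T\le C\delta\big(\sqrt{T\ell}+\ell/q\big)+C\ell^{-2}.$$

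If instead $\ell>\sqrt T$, then (13) gives $\psi(k)\le C\delta\ell^{3/2}$. Cauchy–Schwarz in (14) gives $Td_k\le C\ell^3\sqrt\delta$.

**Step 3: Conclusion.** Let $\eta=\delta/\delta_{\mathrm c}\le1$. Since $cT^{-2}\le\delta_{\mathrm c}\le1$, we have $\delta\le\eta$ and $\ell\le C\log T\,\log(\mathrm e/\eta)$. Therefore
$$\delta\big(\sqrt{T\ell}+\ell/q\big)\le C\eta\log(\mathrm e/\eta).$$
By (13) and Step 2, $\psi(k)+Td_k\to0$ as $\eta\to0$, uniformly in $T$ and $k$. This proves (12) for $\eta\le c_1$. ∎

### A.5 The proof of Theorem 3.5

We may pass to subsequences. If $\delta\le c_1\delta_{\mathrm c}$, Theorem 3.4 applies. If $\delta>q$, then $\delta/\delta_{\mathrm c}>\log T$, and the all-or-nothing sampler from Section 1 beats RA. We may therefore assume that
$$c_1\delta_{\mathrm c}\le\delta\le q,\qquad\delta/\delta_{\mathrm c}\to\lambda\in(0,\infty].$$

Since $s\ge\theta\sqrt q\ge\theta\sqrt\delta$, inequality (13) gives $\psi(k)\to0$. Also $\psi(k)\ge\delta\ge cT^{-2}$, and Cauchy–Schwarz gives $\psi(k-1)\ge\mathrm e^{-\theta^2}\psi(k)^2$.

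For $j\in\{k-1,k\}$, define $x_j$ by $\bar\Phi(x_j)=\psi(j)$. Then $x_j\to\infty$, and eventually $x_j\le3\sqrt{\log T}$. In Steps 1–3, fix such a $j$ and work with $v=\theta\mathbf 1_{[j]}$. Put
$$V=\chi^2kq,\qquad\Lambda=q\sum_{i>j}(W_i-1),\qquad D=F-\Lambda .$$

**Step 1: Linearization.** Let $\eta_T=\chi^2q+T^{-1/4}$. For a large enough $C$, the event
$$\mathcal E=\Big\{\sum_i\mathrm e^{3\theta|z_i|}\le CT,\quad\Big|\sum_iW_i-T\Big|\le\eta_TT\Big\}$$
has complement of probability $O(T^{-m})$ for every $m$. This follows from moment bounds for independent sums.

On $\mathcal E$ we have $|z|^2\le CT$, so Lemma A.1 gives $\pi_i\le Cq\,\mathrm e^{\theta|z_i|}$. By (2),
$$(qW_i-\pi_i)_+\le\eta_TqW_i+q^2W_i^2.$$
Since also $\sum_i(\pi_i-qW_i)=o(k)$, it follows that $\sum_i|\pi_i-qW_i|=o(qT)$. Moreover, $\sum_i|\pi_i-qW_i|^3\le Cq^3T$. Cauchy–Schwarz now gives $\sum_i(\pi_i-qW_i)^2=o(q^2T)$, and Hölder's inequality gives
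$$\sum_{i\le j}\pi_i^2\le Cq^2j^{1/3}T^{2/3}=o(q^2T).$$
Thus $|\nabla D|^2=o(V)$ uniformly on $\mathcal E$.

We apply the Maurey–Pisier interpolation [16]. Let $Z_\alpha=Z\sin\alpha+Z'\cos\alpha$. Its derivative $\dot Z_\alpha$ is a standard Gaussian vector independent of $Z_\alpha$, and
$$D(Z)-D(Z')=\int_0^{\pi/2}\langle\nabla D(Z_\alpha),\dot Z_\alpha\rangle\,d\alpha .$$
Split the integrand according to whether $Z_\alpha\in\mathcal E$, and take the conditional expectation given $Z$. Jensen's inequality handles the first part. Cauchy–Schwarz and $\mathbb E|\nabla D|^2\le CT$ handle the second. We obtain $D-\mathbb ED=D_1+D_2$ with
$$\mathbb E\mathrm e^{\beta D_1}\le\mathrm e^{\beta^2o(V)}\ \text{ uniformly in }\beta\in\mathbb R,\qquad\mathbb E|D_2|=O(T^{-m})\ \text{ for every }m.\tag{15}$$

**Step 2: Quantiles.** We have $F-\mathbb EF=\Lambda+D_1+D_2$ and $\operatorname{Var}\Lambda\sim V\ge c/T$. By (M) and (15), every sequence $x\to\infty$ with $x=O(\sqrt{\log T})$ satisfies
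$$\log\Pr[F-\mathbb EF>x\sqrt V]\sim-x^2/2 .$$
Represent $F$ as $g(G)$ by (E), so that $g(x_j)=\varepsilon$. The last display gives $g(x)-\mathbb EF\sim x\sqrt V$ for all such sequences. Comparing chords over $[x/2,x]$ and $[x,2x]$, convexity gives $g'(x)\sim\sqrt V$ for both one-sided derivatives.

Both equivalences hold uniformly on $[x_j,10\sqrt{\log T}]$. The Gaussian mass beyond this interval is at most $T^{-50}$. By (4) and Cauchy–Schwarz, it is negligible in the integrals below. Therefore
$$\mathbb E[(F-\mathbb EF)\mathbf 1_A]=\int_{x_j}^\infty(g(x)-\mathbb EF)\varphi(x)\,dx\sim\sqrt V\,x_j\psi(j).\tag{16}$$
For $j=k$, we also obtain
$$\delta\sim\int_{x_k}^\infty\big(1-\mathrm e^{-\sqrt V(x-x_k)}\big)\varphi(x)\,dx\sim\frac{\psi(k)}{1+x_k/\sqrt V}.\tag{17}$$
To see the last equivalence, write the integral as $\sqrt V\int_0^\infty\mathrm e^{-\sqrt Vh}\,\bar\Phi(x_k+h)\,dh$ and use
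$$\mathrm e^{-(x+1/x+h)h}\le\bar\Phi(x+h)/\bar\Phi(x)\le\mathrm e^{-xh}.$$
This estimate is uniform in $V>0$.

**Step 3: Slopes.** Jensen's inequality and (15) give $|\mathbb E[D_1\mid A]|=o(x_j\sqrt V)$. The term $D_2$ is negligible because $\psi(j)\ge cT^{-4}$. By (14), $q(T-j)d_j=\mathbb E[\Lambda\mathbf 1_A]$, so (16) yields
$$Td_j\sim\chi\sqrt T\,x_j\psi(j).$$
In particular, $d_{k-1}=o(\psi(k-1))$. Hence $\psi(k-1)\sim\psi(k)$ and $x_{k-1}\sim x_k$. Together with (17), this gives
$$Td_{k-1}\sim Td_k\sim\chi\sqrt T\,x_k\psi(k)\sim\delta\big(\chi x_k\sqrt T+x_k^2/q\big).\tag{18}$$

**Step 4: The limit of the slopes.** Note that
$$\delta_{\mathrm c}^{-1}=\chi\sqrt{T\log T}\,\Big(1+\sqrt{(\log T)/V}\Big).$$
If $\lambda<\infty$, then (17) gives $\psi(k)=T^{-1/2+o(1)}$. Thus $x_k^2\sim\log T$, and the quantities in (18) tend to $\lambda$.

If $\lambda=\infty$, then either $\psi(k)\ge T^{-1/3}$ or $x_k^2\ge(2/3-o(1))\log T$. In both cases, the quantities in (18) tend to infinity.

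**Step 5: Conclusion.** Suppose that $\lambda>1$. Let $J\in\{k-1,T\}$ have mean $k$. Then, eventually,
$$\mathbb E\psi(J)-\psi(k)=\frac{\psi(T)-\psi(k)-(T-k)d_{k-1}}{T-k+1}<0 .$$
By Lemma 3.1(b), RA is not optimal.

Suppose that $\lambda<1$. Since $\psi(k+1)\to0$, Corollary 3.3 applies. Take the line given there, and put $j_1=k+\lceil c_0T/2\rceil$. For $j\le j_1$, the line is eventually below $c_0$. It therefore lies strictly below $\psi(j)$ for all such $j\ne k$.

For $j\ge j_1$, the line is at most $\lambda+o(1)$. Since $\mathbb E\pi_i\ge cq$ throughout $[0,\theta]^T$, we have
$$\mathbb E_{j_1}F-\mathbb E_kF\ge cq(j_1-k)\ge ck .$$
On the other hand, $\varepsilon-\mathbb E_kF\sim x_k\sqrt V=o(k)$, and the standard deviation of $F$ is $o(k)$ by (4). Chebyshev's inequality gives $\psi(j)\ge\psi(j_1)\to1$.

The line thus lies strictly below $\psi$ at every $j\ne k$, and Lemma 3.1(a) shows that RA is strictly optimal. ∎
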